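\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Raikov}{Ra{\u\i}kov}

\title{Completeness and Subgroups of Free Products of Topological Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
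\keywords{free topological product, \Raikov\ completeness, Weil completeness, Polish group, locally compact group}

\begin{document}

\begin{abstract}
The free product of topological groups, introduced by Graev, is their coproduct. Two problems about it, recorded by Pestov, ask whether it preserves completeness and whether it preserves embeddings of subgroups.

We prove that the free product of any family of \Raikov\ complete groups is \Raikov\ complete if the factors are all metrizable, or if each of them has an open $\omega$-narrow subgroup. The same holds for Weil completeness. This covers arbitrary families of Polish groups and of locally compact groups.

We solve the second problem in the negative, with complete abelian factors and a closed subgroup.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{Graev}, Graev introduced the {\bf free product} of a family $(G_i)_{i\in I}$ of topological groups. It is the abstract free product $P=*_{i\in I}G_i$, equipped with the finest group topology for which all the inclusions $G_i\to P$ are continuous. He proved that $P$ is Hausdorff when the factors are. The group $P$ is the coproduct in the category of topological groups, and it is a close relative of the free topological group $F(X)$ of a Tychonoff space $X$.

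The definition describes all continuous homomorphisms out of $P$, but it says little about which nets converge in $P$. Recall that a net $(u_\beta)$ in a topological group is \emph{left Cauchy} if $u_\beta^{-1}u_\gamma\to1$ and \emph{right Cauchy} if $u_\gamma u_\beta^{-1}\to1$. The group is {\bf Weil complete} if all left Cauchy nets converge, and {\bf \Raikov\ complete} if all nets that are both left and right Cauchy converge. Locally compact groups and Banach spaces are Weil complete. Polish groups are \Raikov\ complete, but some of them, such as the symmetric group of $\bbN$, are not Weil complete.

In his survey \cite{Pestov}, Pestov asks for a proof or a refutation of the following two assertions.
\begin{itemize}
\item[(A)] The free product of two, or of arbitrarily many, complete groups is complete.
\item[(B)] If $H_i$ is a topological subgroup of $G_i$ for each $i$, then $*_iH_i$ is a topological subgroup of $*_iG_i$.
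\end{itemize}

\subsection*{Classical results}
The closest earlier results are the following.
\begin{enumerate}
\item The free product of finitely many $k_\omega$-groups, for instance of $\sigma$-compact locally compact groups, is a $k_\omega$-group (Ordman \cite{Ordman}). Such groups are Weil complete (Hunt and Morris \cite{HuntMorris}).
\item The analogues of (A) and (B) hold for free topological groups of metrizable spaces:
\begin{theorem}[Uspenski{\u\i}, \cite{Uspenskii}]
If $X$ is metrizable, then $F(X)$ is Weil complete, and $F(Y)$ is a topological subgroup of $F(X)$ for every closed $Y\subset X$.
\end{theorem}
\item More generally, $F(X)$ is Weil complete whenever $X$ is Dieudonn\'e complete (Sipacheva \cite{Sipacheva}). The Boolean analogue was proved recently by Sipacheva and Tkachenko \cite{ST}.
\end{enumerate}

As far as we know, (A) was open for two Polish groups, and even for two infinite-dimensional Hilbert spaces. There are three main difficulties.
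\begin{itemize}
\item A Cauchy net may consist of longer and longer words. In (1), this is handled by compactness, which is no longer available.
\item Inserting a small letter into a word need not change the word by a small element. How small the letter has to be depends on the other letters.
\item Any continuous map on $X$ induces a homomorphism on $F(X)$, so the letters of $F(X)$ can be moved independently of each other. In a free product, the group laws of the factors prevent this.
\end{itemize}

\subsection*{Our results}
A group is \emph{$\omega$-narrow} if it is covered by countably many left translates of any neighbourhood of $1$. We call it \emph{locally $\omega$-narrow} if it has an open $\omega$-narrow subgroup. Separable groups, Lindel\"of groups and locally compact groups are all locally $\omega$-narrow. Our main theorem is the following.

\begin{theorem*}[Thm.\ \ref{main}]
Let $(G_i)_{i\in I}$ be a family of \Raikov\ complete groups. Assume that they are all metrizable, or that they are all locally $\omega$-narrow. Then a left Cauchy net in $P=*_iG_i$ converges if and only if its projection to each $G_i$ converges.

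In particular, $P$ is \Raikov\ complete, and it is Weil complete if all the $G_i$ are.
\end{theorem*}

This contains the result (1), and it is the counterpart for free products of the completeness statement in (2). We do not decide (A) for arbitrary complete factors; Rmk.\ \ref{limits} shows where the hypothesis is used. The second problem we settle completely: {\bf assertion (B) is false}.

\begin{theorem*}[Thm.\ \ref{counterexample}]
There exist a Banach space $H$, a complete abelian group $B$ and a closed subgroup $A<B$ such that $H*A\to H*B$ is not a topological embedding.
\end{theorem*}

The proof of the main theorem has two ingredients. The first is Prop.\ \ref{decomposition}. It writes the terms of a Cauchy net as products of a bounded number of letters and of arbitrarily small elements, with an estimate that {\bf survives small perturbations of the letters}. The small elements cannot simply be dropped, as they are conjugated by letters that vary along the net.

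The second ingredient deals with this. We view words as paths in $\prod_iG_i$, pass to an ultrapower and identify infinitely close coordinates. The resulting path, which we call the {\bf shadow}, depends only on the net (Prop.\ \ref{shadow}). It turns out to be the path of an element of $P$, and the estimate above shows that this element is the limit.

The use of conjugation-invariant seminorms on the kernel of $P\to\prod_iG_i$ goes back to \cite{Graev}; see also \cite{MOT}. Combining countably many seminorms into one, as in Prop.\ \ref{decomposition}, is a familiar device in completeness proofs for free topological groups. The counterexample uses interlacing finite sets, as in the work of Kalton \cite{Kalton}. It is related to the examples of Pelant \cite{Pelant} and Shchepin \cite{Shchepin} of uniform covers without point-finite uniform refinements.

\subsection{Conventions and notations}
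\begin{itemize}
\item Topological groups are Hausdorff.
\item A \emph{seminorm} on a group $G$ is a function $N:G\to[0,\infty)$ with $N(1)=0$, $N(g^{-1})=N(g)$ and $N(gh)\le N(g)+N(h)$. It is continuous as soon as it is continuous at $1$. Every neighbourhood of $1$ in a topological group contains a set $\{N<1\}$ with $N$ a continuous seminorm (Markov's theorem, see \cite[\S3.3]{AT}).
\item Throughout, $P=*_{i\in I}G_i$, and $\pi_i:P\to G_i$ is the projection that kills the other factors. A \emph{letter} is an element of some $G_i$, possibly $1$.
\item When $I$ is finite, we write $I=\{1,\dots,r\}$, $\Pi=\prod_iG_i$, $\pi=(\pi_i):P\to\Pi$ and $K=\ker\pi$. We view $G_i$ as a subgroup of both $P$ and $\Pi$.
\end{itemize}

\section{Free products, seminorms and paths}

\subsection{Continuous seminorms on a free product}
We will use the topology of $P$ through the following criterion.

\begin{lemma}\label{criterion}
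Let $Q<P$ be an open subgroup. A seminorm $N$ on $Q$ is continuous if and only if, for every $w\in P$ and $i\in I$,
\[
N(wgw^{-1})\to0\quad\text{as } g\to1\text{ in }G_i .
\]
\end{lemma}
\begin{proof}
The condition is clearly necessary. For the converse, we replace $N$ by $\min(N,1)$ and extend it by the value $1$ outside of $Q$. This reduces us to $Q=P$. The seminorms on $P$ satisfying the condition are stable under sums and under inner automorphisms. They therefore define a (possibly non-Hausdorff) group topology on $P$, for which the maps $G_i\to P$ are continuous. By definition, the topology of $P$ is finer.
\end{proof}

A seminorm $N$ defines the left-invariant pseudometric $d_N(g,h)=N(g^{-1}h)$. By Markov's theorem, a group is $\omega$-narrow if and only if it is separable for $d_N$ for every continuous $N$. The next lemma is well known.

\begin{lemma}\label{narrow}
A topological group generated by finitely many $\omega$-narrow subgroups $H_1,\dots,H_k$ is $\omega$-narrow.
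\end{lemma}
\begin{proof}
Fix a continuous seminorm $N$, and let $W_n$ be the set of products of $n$ elements of $\bigcup_jH_j$. Suppose that $W_n$ has a countable $d_N$-dense subset $D$. By left invariance, $\bigcup_jH_jD$ is dense in $W_{n+1}$. Each coset $H_jw$ is separable, because $h\mapsto N(w^{-1}hw)$ is a continuous seminorm on $H_j$. Thus all the $W_n$ are separable, by induction.
\end{proof}

\begin{lemma}\label{control}
Assume that $I$ is finite and that the $G_i$ are all metrizable or all $\omega$-narrow. Let $N$ be a continuous seminorm on $P$. Then each $G_i$ has a sequence $(U_{i,n})_{n\ge1}$ of symmetric neighbourhoods of $1$ such that, for every $w\in P$,
\[
\lim_{n\to\infty}\ \sup_{g\in U_{i,n}}N(w^{-1}gw)=0 .
\]
\end{lemma}
\begin{proof}
In the metrizable case, any decreasing base of symmetric neighbourhoods works. In the other case, Lm.\ \ref{narrow} gives a $d_N$-dense sequence $(w_m)$ in $P$. Choose $U_{i,n}$ so that $N(w_m^{-1}gw_m)\le1/n$ for $g\in U_{i,n}$ and $m\le n$. We conclude by the inequality $N(w^{-1}gw)\le N(w_m^{-1}gw_m)+2d_N(w,w_m)$.
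\end{proof}

\subsection{Dictionary between words and paths}
Let $Y_1,\dots,Y_r$ be sets and $Y=\prod_iY_i$.

\begin{defn}
A \emph{path} in $Y$ is a sequence $(a^0,\dots,a^l)$ of points in which consecutive terms differ in at most one coordinate. A \emph{deletion} removes one of two equal consecutive terms, or removes $a^j$ when $a^{j-1},a^j,a^{j+1}$ agree outside of a single coordinate. A path is \emph{reduced} if it admits no deletion. We consider paths up to the equivalence relation generated by deletions.
\end{defn}

Form the bipartite graph whose vertices are the points of $Y$ and the lines in $Y$ parallel to a coordinate axis, with edges given by incidence. Classes of paths are the homotopy classes of walks between points in this graph, and reduced paths are the walks without backtracking. This gives the first point below; the others are immediate.

\begin{obs}\label{paths}
\leavevmode
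\begin{enumerate}
\item Each class contains exactly one reduced path. It is obtained from any member of the class by deletions.
\item Which deletions are possible depends only on the set of equalities $a^j_i=a^k_i$ that hold among the coordinates.
\item The classes form a groupoid under concatenation. Arbitrary maps $Y_i\to Y_i'$ induce a morphism of these groupoids.
\end{enumerate}
\end{obs}

Now let $I$ be finite. For $t\in\Pi$ and a product of letters $y=x_1\cdots x_l$, let $[t,y]$ be the class of the path $(t\,\pi(x_1\cdots x_j))_{0\le j\le l}$ in $\Pi$. It depends only on $t$ and on the element $y\in P$, and
\[
[t,yy']=[t,y]\,[t\pi(y),y'] .
\]
Conversely, for a path $(a^j)$ in $\Pi$, each $(a^{j-1})^{-1}a^j$ is a letter. The product of these letters in $P$ is unchanged by deletions, and we call it the \emph{word of the path}. These constructions identify $P$ with the set of classes of paths starting at $1$, and reduced words with reduced paths.

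We note one example for later use. If $[1,w]$ is represented by $(a^0,\dots,a^l)$, if $g\in G_i$ and if $b=\pi(wgw^{-1})$, then $[1,wgw^{-1}]$ is represented by
\begin{equation}\label{lasso}
(a^0,\dots,a^l,\ ba^l,\dots,ba^0).
\end{equation}

\section{Rounding of paths and shadows}

In this section, $I$ is finite and the $G_i$ are arbitrary topological groups.

\subsection{Seminorms obtained by rounding}
Fix open subgroups $L_i<G_i$, and put $L=\prod_iL_i$ and $Q=\pi^{-1}(L)$. The main case is $L_i=G_i$; the general one is needed only in \S\ref{general}. Fix also continuous seminorms $\rho_i$ on $G_i$ and an integer $m\ge0$.

A \emph{test} is a family $f=(f_{i,k})_{i\in I,\,0\le k\le m}$ of functions $f_{i,k}:G_i\to\bbR$ satisfying $|f_{i,k}(a)-f_{i,k}(a')|\le\rho_i(a^{-1}a')$. A test and a number $\theta\in[0,1]$ define maps
\[
q_{f,\theta}:G_i\to Y_i:=(L_i\backslash G_i)\times\{0,1\}^{m+1},\qquad
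a\mapsto\big(L_ia,\ (\mathbf 1_{f_{i,k}(a)>\theta})_k\big).
\]
Let $\calH$ be a subgroupoid of the groupoid of paths in $Y=\prod_iY_i$ that contains the constant paths. For $y\in Q$, put
\[
R(y)=\sup_f\ \mathrm{Leb}\,\{\theta\in[0,1]\ :\ q_{f,\theta}[1,y]\notin\calH\}.
\]
The sets being measured are finite unions of intervals.

\begin{lemma}\label{rounding}
\leavevmode
\begin{enumerate}
\item The function $R$ is a continuous seminorm on $Q$.
\item If $L=\Pi$ and $\calH$ consists of the constant paths, then $R(wvw^{-1})=R(v)$ for all $v\in K$ and $w\in P$.
\item Let $(a^0,\dots,a^m)$ be a path in $\Pi$ such that each $\rho_i((a_i^j)^{-1}a_i^k)$ is either $\le1/4$ or $\ge1$. Then there is a test $f$ with the following property for all $\theta\in(1/4,1)$: the images of $a_i^j$ and $a_i^k$ under $q_{f,\theta}$ have the same component in $\{0,1\}^{m+1}$ if and only if $\rho_i((a_i^j)^{-1}a_i^k)\le1/4$.
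\end{enumerate}
\end{lemma}
\begin{proof}
(1) Left translation by $t\in L$ permutes the tests and preserves the cosets $L_ia$. So we may replace $[1,y]$ by $[t,y]$ in the definition of $R(y)$. As $\calH$ is a subgroupoid, it follows that $R$ is a seminorm.

Consider the path \eqref{lasso}, with $g$ so close to $1$ that $b\in L$. If $ba^j$ and $a^j$ have the same image under $q_{f,\theta}$ for all $j$, then the image of \eqref{lasso} is a path followed by its reverse, and so lies in $\calH$. Hence
\[
R(wgw^{-1})\le(m+1)\sum_{j=0}^l\rho_i\big((a_i^j)^{-1}b_i\,a_i^j\big).
\]
This tends to $0$ as $g\to1$, and Lm.\ \ref{criterion} applies.

(2) We have $[1,wvw^{-1}]=[1,w]\,[\pi(w),v]\,[1,w]^{-1}$. The image of this loop is trivial if and only if the image of $[\pi(w),v]$ is.

(3) By the triangle inequality, being at distance $\le1/4$ is an equivalence relation on $\{a_i^0,\dots,a_i^m\}$. Take $f_{i,k}(a)=\rho_i((a_i^k)^{-1}a)$. For $\theta\in(1/4,1)$, the condition $f_{i,k}(a_i^j)\le\theta$ says exactly that $a_i^j$ is equivalent to $a_i^k$.
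\end{proof}

\begin{corollary}\label{detect}
Fix $i\in I$ and consider one of the following properties of a path in $\Pi$:
\begin{itemize}
\item its $i$-th coordinate is constant;
\item its $i$-th coordinate avoids a given coset $L_it\ne L_i$.
\end{itemize}
If the reduced path of $y\in Q$ does not have the property, then some continuous seminorm on $Q$ is non-zero at $y$ and vanishes at all elements whose reduced path has it.
\end{corollary}
\begin{proof}
Both properties make sense for paths in $Y$. Let $\calH$ consist of the classes whose reduced path is constant or has the property. It is a subgroupoid by Obs.\ \ref{paths}(1), and $R$ vanishes where required. Let $(a^0,\dots,a^m)$ be the reduced path of $y$. Choose the seminorms on the factors so that distinct coordinates of its terms are at distance $\ge1$. For the test of Lm.\ \ref{rounding}(3) and $\theta\in(1/4,1)$, the map $q_{f,\theta}$ is injective on these coordinates. The image path is then reduced and does not have the property, so $R(y)\ge3/4$.
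\end{proof}

\subsection{Application to ultrapowers}
Let $\calU$ be an ultrafilter on a set $\Lambda$. We say ``for most $\lambda$'' to mean ``for all $\lambda$ in some member of $\calU$''. For a topological group $G$, let $G^*$ be the group of families $(g_\lambda)\in G^\Lambda$, where two families are identified if they agree for most $\lambda$. It contains $G$ as the constant families. The families that converge to $1$ along $\calU$ form a subgroup $\mu(G)<G^*$, in general not normal, and $G\cap\mu(G)=\{1\}$.

A seminorm extends to $G^*$ by $N(g)=\lim_\calU N(g_\lambda)\in[0,\infty]$. An element lies in $\mu(G)$ if and only if all continuous seminorms vanish on it.

A \emph{letter} of $P^*$ is an element of some $G_i^*$. It is \emph{infinitesimal} if it lies in $\mu(G_i)$. Note that every $v\in\mu(P)$ can be written as
\begin{equation}\label{split}
v=v'\,\pi_1(v)\cdots\pi_r(v),\qquad v'\in\mu(K),
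\end{equation}
and that the letters $\pi_i(v)$ are infinitesimal.

\begin{defn}
A \emph{presentation} of $z\in P^*$ is an expression
\[
z=v_0x_1v_1\cdots x_lv_l
\]
with $l\in\bbN$, letters $x_j$ of $P^*$ and $v_j\in\mu(K)$. Its \emph{corners} are the elements $b^j=\pi(x_1\cdots x_j)\in\Pi^*$ for $0\le j\le l$. Its \emph{shadow} is the class of the path $(b^j\mu(\Pi))_j$ in the product of sets
\[
\Pi^*/\mu(\Pi)=\prod_iG_i^*/\mu(G_i).
\]
\end{defn}

\begin{proposition}\label{shadow}
Let $z,z'\in P^*$ satisfy $z^{-1}z'\in\mu(P)$. Then any presentation of $z$ and any presentation of $z'$ have the same shadow.
\end{proposition}
\begin{proof}
Using \eqref{split}, we extend the presentation of $z$ to one of $z'$. Only infinitesimal letters are added, so the shadow does not change. We may thus assume $z=z'$. The first presentation followed by the inverse of the second is then a presentation of $1$. Its shadow is the first shadow followed by the reverse of the second. So it is enough to show that a presentation $1=v_0x_1v_1\cdots x_mv_m$ has trivial shadow.

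Let $b^0,\dots,b^m$ be its corners and let $y=x_1\cdots x_m$. Choose continuous seminorms $\rho_i$ that exceed $1$ at each of the elements $(b_i^j)^{-1}b_i^k$ not lying in $\mu(G_i)$. Let $R$ be the seminorm attached to $(\rho_i)$ and $m$, with $L$ and $\calH$ as in Lm.\ \ref{rounding}(2). The element $y^{-1}$ is a product of conjugates of $v_0,\dots,v_m$. By Lm.\ \ref{rounding}(1) and (2),
\[
R(y)\le R(v_0)+\dots+R(v_m)=0 .
\]

On the other hand, for most $\lambda$ the path $(b^j_\lambda)_j$ satisfies the assumption of Lm.\ \ref{rounding}(3). Moreover, two of its coordinates are at distance $\le1/4$ exactly when the corresponding cosets modulo $\mu(G_i)$ are equal. For the test given there and $\theta\in(1/4,1)$, the image of this path therefore satisfies the same equalities between coordinates as $(b^j\mu(\Pi))_j$. If the shadow were non-trivial, Obs.\ \ref{paths} would give $R(y_\lambda)\ge3/4$ for most $\lambda$, a contradiction.
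\end{proof}

\section{Completeness of free products}

\subsection{Statement of the results and examples}

\begin{theorem}\label{main}
Let $(G_i)_{i\in I}$ be a family of \Raikov\ complete groups. Assume that they are all metrizable, or that they are all locally $\omega$-narrow. Then a left Cauchy net $(u_\beta)$ in $P=*_iG_i$ converges if and only if $(\pi_i(u_\beta))$ converges for every $i$.

In particular, $P$ is \Raikov\ complete, and it is Weil complete if all the $G_i$ are.
\end{theorem}

The ``only if'' part is clear. The last sentence follows from the first part, because continuous homomorphisms preserve left and right Cauchy nets.

\begin{example}
A locally compact group is Weil complete and has an open $\sigma$-compact subgroup. So the free product of any family of locally compact groups is Weil complete. The same holds for any family of Banach spaces. The free product of any family of Polish groups is \Raikov\ complete.
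\end{example}

The theorem also describes the \Raikov\ completion $\widehat P$ when the factors are not complete.

\begin{corollary}
If the groups $G_i$ are all metrizable or all locally $\omega$-narrow, then $\widehat P\simeq *_i\widehat G_i$.
\end{corollary}
\begin{proof}
The maps $G_i\to\widehat P$ extend continuously to $\widehat G_i$ (see \cite[\S3.6]{AT}). So the embedding $P\to\widehat P$ factors through $P\to *_i\widehat G_i$, which is therefore an embedding too. Its image is dense. Both hypotheses pass to completions, so its target is \Raikov\ complete by Thm.\ \ref{main}.
\end{proof}

\subsection{Preparation for the proof of Theorem \ref{main}}
In this subsection and the next one, {\bf we assume that $I$ is finite and that the $G_i$ are all metrizable or all $\omega$-narrow}. We fix a left Cauchy net $(u_\beta)$ in $P$.

We call a triple $(N,u,\eps)$ \emph{admissible} if $N$ is a continuous seminorm on $P$, $u\in P$ and $\lim_\beta N(u^{-1}u_\beta)<\eps$. The limit exists because the net is left Cauchy. For the same reason, any $N$ and $\eps>0$ are part of an admissible triple.

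The point of the following proposition is that $l_0$ and the $U_i$ do not depend on $V$.

\begin{proposition}\label{decomposition}
Let $(N,u,\eps)$ be admissible and let $e\ge1$. There exist $l_0\in\bbN$ and neighbourhoods $U_i$ of $1$ in $G_i$ with the following property. For every neighbourhood $V$ of $1$ in $P$ and all sufficiently large $\beta$, one can write
\[
u^{-1}u_\beta=v_0x_1v_1\cdots x_lv_l
\]
with $l\le l_0$, letters $x_j$ and $v_j\in V$, in such a way that
\[
N(s_0x_1s_1\cdots x_ls_l)<\eps
\]
whenever each $s_j$ is a product of at most $e$ elements of $\bigcup_iU_i$.
\end{proposition}
\begin{proof}
Let $U_{i,n}$ be as in Lm.\ \ref{control}, and let $T_n\subset P$ be the set of products of at most $e$ elements of $\bigcup_iU_{i,n}$. It is symmetric and contains $1$. For a string of letters $\bx=(x_1,\dots,x_l)$, put $w_j=x_1\cdots x_j$ and $\bar\bx=w_l$, and define
\begin{align*}
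c_n(\bx)&=\frac ln+\sup_{s_j\in T_n}N(s_0x_1s_1\cdots x_ls_l),\\
\delta_n(\bx)&=\frac ln+\sum_{j=0}^l\ \sup_{s\in T_n}N(w_jsw_j^{-1}).
\end{align*}
These take values in $[0,\infty]$. The cost $c_n$ is subadditive under concatenation, and it takes the same value on $\bx$ and on $\bx^{-1}=(x_l^{-1},\dots,x_1^{-1})$. By Lm.\ \ref{control}, $\delta_n(\bx)\to0$ for each fixed $\bx$. We have the identity
\[
s_0x_1s_1\cdots x_ls_l=(w_0s_0w_0^{-1})(w_1s_1w_1^{-1})\cdots(w_ls_lw_l^{-1})\,\bar\bx .
\]
It gives the first inequality below. Applied on each side of an arbitrary letter $g$, it also gives the second:
\begin{align}
c_n(\bx)&\le N(\bar\bx)+\delta_n(\bx),\label{cost1}\\
c_n(\bx,g,\bx^{-1})&\le N(\bar\bx g\bar\bx^{-1})+2\delta_n(\bx)+1/n.\label{cost2}
\end{align}

Suppose that the proposition is false. Then, for each $n$, the choice $l_0=\lceil n\eps\rceil$, $U_i=U_{i,n}$ fails for some neighbourhood $V_n$. Choose a continuous seminorm $N_n$ with $\{N_n<\eps\}\subset V_n$, and put
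\[
M_n(y)=\inf\Big\{\sum_{j=0}^kN_n(v_j)+\sum_{j=1}^kc_n(\bx_j)\ :\ k\ge0,\ \ y=v_0\bar\bx_1v_1\cdots\bar\bx_kv_k\Big\}.
\]
Here the $v_j$ range over $P$ and the $\bx_j$ over all strings. Each $M_n$ is a seminorm, and it is continuous because $M_n\le N_n$. By \eqref{cost1},
\begin{equation}\label{limsup}
\limsup_nM_n(y)\le N(y)\qquad\text{for all }y\in P .
\end{equation}
In particular, $M=\sup_nM_n$ is finite, and so is a seminorm.

We claim that $M$ is continuous. Let $w=\bar\bx$, $i\in I$ and $\eta>0$. By \eqref{cost2}, there is $n_0$ such that
\[
M_n(wgw^{-1})\le N(wgw^{-1})+\eta\qquad\text{for all }n\ge n_0\text{ and all }g\in G_i .
\]
As $N$ and the finitely many $M_n$ with $n<n_0$ are continuous, we get $M(wgw^{-1})\le2\eta$ for $g$ close to $1$. The claim follows from Lm.\ \ref{criterion}.

Choose $\eta>0$ with $\lim_\beta N(u^{-1}u_\beta)<\eps-\eta$. By the claim, there is $\beta_0$ such that $N(u^{-1}u_{\beta_0})<\eps-\eta$ and $M(u_{\beta_0}^{-1}u_\beta)<\eta$ for all $\beta\ge\beta_0$. Using \eqref{limsup}, fix $n$ so large that $M_n(u^{-1}u_{\beta_0})<\eps-\eta$ and that the empty string has cost $c_n<\eps$. Then
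\[
M_n(u^{-1}u_\beta)<\eps\qquad\text{for all }\beta\ge\beta_0 .
\]
Take an expression of $u^{-1}u_\beta$ that witnesses this inequality. Its terms $v_j$ lie in $V_n$, and the concatenation $\bx$ of its strings satisfies $c_n(\bx)<\eps$. In particular, $\bx$ has length less than $n\eps$. Inserting $1\in V_n$ between consecutive letters of each string, we obtain a decomposition of the required kind. This contradicts the choice of $V_n$.
\end{proof}

\subsection{Proof for finitely many metrizable or $\omega$-narrow factors}\label{finite}
We keep the assumptions above. We suppose in addition that the $G_i$ are \Raikov\ complete and that $\pi(u_\beta)$ converges. After multiplying the net on the left by a fixed element, we may assume that $\pi(u_\beta)\to1$.

\medskip
\noindent{\bf\emph{Step I: Passing to an ultrapower}}
\smallskip

Let $\calV$ be the set of neighbourhoods of $1$ in $P$. Let $\calU_0$ be an ultrafilter on $\calV$ that contains $\{V:V\subset V_0\}$ for every $V_0\in\calV$. We take ultrapowers over $\Lambda=\calV\times\calV$ with respect to the product ultrafilter $\calU$, defined by
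\[
X\in\calU\iff\big\{V:\{V':(V,V')\in X\}\in\calU_0\big\}\in\calU_0 .
\]
A family $(a_V)_{V\in\calV}$ in a group defines two elements of its ultrapower, namely $a:(V,V')\mapsto a_V$ and $a^\dagger:(V,V')\mapsto a_{V'}$. We call elements of the first kind \emph{simple}. Both projections map $\calU$ to $\calU_0$. So $a\mapsto a^\dagger$ is a homomorphism on the simple elements, and $a\in\mu(G)$ if and only if $a^\dagger\in\mu(G)$.

For each $V\in\calV$, choose $\beta(V)$ such that $u_\beta^{-1}u_\gamma\in V$ for all $\beta,\gamma\ge\beta(V)$, and put $z_V=u_{\beta(V)}$. This defines a simple element $z\in P^*$. As $z_V^{-1}z_{V'}\in VV'$, we have
\begin{equation}\label{cauchy}
z^{-1}z^\dagger\in\mu(P).
\end{equation}

\begin{lemma}\label{stable}
Let $(N,u,\eps)$ be admissible, and write $u$ as a product of letters of $P$. Then $z$ has a presentation with simple terms whose letters are those of $u$, followed by letters $y_1,\dots,y_k$ with $k\ge1$, such that
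\begin{equation}\label{robust}
N\big((s_1y_1s_1')(s_2y_2s_2')\cdots(s_ky_ks_k')\big)\le\eps
\end{equation}
for all infinitesimal letters $s_j,s_j'$ of $P^*$, simple or not.
\end{lemma}
\begin{proof}
Apply Prop.\ \ref{decomposition} with $e=3r+2$. For each $V$, choose $\beta\ge\beta(V)$ for which the decomposition exists, and multiply its last term by $u_\beta^{-1}z_V\in V$. On some member of $\calU_0$, the length $l$ and the factors containing $x_1,\dots,x_l$ do not depend on $V$. We obtain an equality
\[
z=u\,v_0x_1v_1\cdots x_lv_l
\]
with simple letters $x_j$ and simple $v_j\in\mu(P)$. Expanding each $v_j$ by \eqref{split} turns it into a presentation. The letters $y_1,\dots,y_k$ are then the $x_j$, together with $l+1$ blocks of $r$ infinitesimal letters placed before, between and after them.

In the product in \eqref{robust}, each of these blocks becomes a product of at most $3r+2$ infinitesimal letters. An infinitesimal letter lies in $\bigcup_iU_i$ for most $\lambda$. So \eqref{robust} follows from the estimate in Prop.\ \ref{decomposition}.
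\end{proof}

In particular, $z$ has a presentation. By Prop.\ \ref{shadow}, we may speak of \emph{the} shadow of $z$.

\medskip
\noindent{\bf\emph{Step II: The shadow comes from an element of $P$}}
\smallskip

Fix a presentation of $z$ with simple terms. By Obs.\ \ref{paths}(1), the reduced form of the shadow is $(a^0\mu(\Pi),\dots,a^h\mu(\Pi))$, where $a^0,\dots,a^h$ are some of its corners. They are simple.

\begin{lemma}\label{corners}
For each $a\in\{a^0,\dots,a^h\}$, both $a^{-1}a^\dagger$ and $a^\dagger a^{-1}$ lie in $\mu(\Pi)$.
\end{lemma}
\begin{proof}
Applying $\dagger$ to the presentation of $z$ gives one of $z^\dagger$. By Obs.\ \ref{paths}(2), the reduced form of its shadow is $((a^j)^\dagger\mu(\Pi))_j$. By \eqref{cauchy} and Prop.\ \ref{shadow}, the two reduced paths coincide. Hence $a^{-1}a^\dagger\in\mu(\Pi)$.

As $a^\dagger a^{-1}=a(a^{-1}a^\dagger)a^{-1}$, it remains to prove that $a\mu(\Pi)a^{-1}\subset\mu(\Pi)$. Let $\rho$ be a continuous seminorm on $\Pi$ and let $\eps>0$. The triple $(\rho\circ\pi,1,\eps)$ is admissible, because $\pi(u_\beta)\to1$. Take the presentation given by Lm.\ \ref{stable} for this triple, writing $u=1$ as the empty product. Its shadow has the same reduced form as before. Therefore $a\mu(\Pi)=b\mu(\Pi)$ for one of its corners $b=\pi(y_1\cdots y_j)$, and so $a\mu(\Pi)a^{-1}=b\mu(\Pi)b^{-1}$. For an infinitesimal letter $s$, we have in $\Pi^*$
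\[
bsb^{-1}=\pi(y_1\cdots y_j\,s\,y_{j+1}\cdots y_k)\ \pi(y_1\cdots y_k)^{-1}.
\]
Thus $\rho(bsb^{-1})\le2\eps$ by \eqref{robust}. Every element of $\mu(\Pi)$ is a product of $r$ infinitesimal letters, so $\rho\le2r\eps$ on $a\mu(\Pi)a^{-1}$. As $\rho$ and $\eps$ were arbitrary, the inclusion follows.
\end{proof}

Let $a$ be as in the lemma, and let $O$ be a neighbourhood of $1$ in $\Pi$. By the definition of $\calU$, there is $V$ such that
\[
\{V':a_{V'}\in a_VO\cap Oa_V\}\in\calU_0 .
\]
So the image of $\calU_0$ under $V\mapsto a_V$ is both left and right Cauchy. As $\Pi$ is \Raikov\ complete, it has a limit $\bar a\in\Pi$, and $a\mu(\Pi)=\bar a\mu(\Pi)$.

The maps $G_i\to G_i^*/\mu(G_i)$ are injective, so $(\bar a^0,\dots,\bar a^h)$ is a path in $\Pi$ starting at $1$. {\bf Let $p\in P$ be its word.} By construction, the shadow of $z$ is the image of $[1,p]$ in $\Pi^*/\mu(\Pi)$.

\medskip
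\noindent{\bf\emph{Step III: The net converges to $p$}}
\smallskip

Let $N$ be a continuous seminorm on $P$ and let $\eps>0$. Choose $u$ such that $(N,u,\eps)$ is admissible, and let $b^0,b^1,\dots$ be the corners of the presentation given by Lm.\ \ref{stable}. Choose set-theoretic sections
\[
\sigma_i:G_i^*/\mu(G_i)\to G_i^*\qquad\text{with}\quad\sigma_i(g\mu(G_i))=g\ \text{ for all }g\in G_i .
\]
Put $\sigma=(\sigma_i)$ and $\tilde b^j=\sigma(b^j\mu(\Pi))$. By Obs.\ \ref{paths}(3), the path $(\tilde b^j)_j$ in $\Pi^*$ is equivalent to $(\bar a^0,\dots,\bar a^h)$. Its word, computed in $P^*$, is therefore equal to $p$.

We now compute this word letter by letter. The initial corners, which come from the letters of $u$, lie in $\Pi$. They are not moved by $\sigma$, so the first letters are those of $u$. Consider two later consecutive corners $b$ and $by_j$, where $y_j\in G_i^*$. They agree outside of the $i$-th coordinate, and so do their replacements. In the $i$-th coordinate, the replacements have the form $b_is_j^{-1}$ and $b_iy_js_j'$ with $s_j,s_j'\in\mu(G_i)$. The corresponding letter is thus $s_jy_js_j'$. We conclude that
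\[
p=u\,(s_1y_1s_1')\cdots(s_ky_ks_k').
\]
By \eqref{robust}, $N(u^{-1}p)\le\eps$. Hence $N(p^{-1}u_\beta)<2\eps$ for all large $\beta$. As $N$ and $\eps$ were arbitrary, $u_\beta\to p$. This proves Thm.\ \ref{main} for finitely many metrizable or $\omega$-narrow factors. \qed

\subsection{Proof in the general case}\label{general}
We drop the standing assumptions of the last two subsections. The following lemma will be used twice: to allow locally $\omega$-narrow factors, and to allow infinitely many factors.

\begin{lemma}\label{exhaustion}
Let $Q<P$ be an open subgroup and let $E$ be a set. Suppose given a finite set $\supp(y)\subset E$ for each $y\in Q$, and a continuous endomorphism $\phi_S$ of $Q$ for each finite $S\subset E$, such that:
\begin{itemize}
\item[(a)] $\phi_S\phi_{S'}=\phi_{S\cap S'}$, and $\phi_S(y)=y$ if and only if $\supp(y)\subset S$;
\item[(b)] for each $w\in P$ and $i\in I$, some finite subset of $E$ contains $\supp(wgw^{-1})$ for all $g\in G_i$ close to $1$;
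\item[(c)] if $c\in\supp(y)$, then some continuous seminorm on $Q$ is non-zero at $y$ and vanishes at all $y'$ with $c\notin\supp(y')$.
\end{itemize}
If $(u_\beta)$ is a left Cauchy net in $Q$ and $(\phi_S(u_\beta))$ converges for every $S$, then $(u_\beta)$ converges.
\end{lemma}
\begin{proof}
By (a), we have $\supp(\phi_S(y))\subset\supp(y)$, and $\phi_S(y)=\phi_{S\cap F}(y)$ for every finite $F\supset\supp(y)$. Let $p_S=\lim_\beta\phi_S(u_\beta)$. We first show that $F_0=\bigcup_S\supp(p_S)$ is finite.

Otherwise, we can choose distinct elements $c_n\in\supp(p_{S_n})$ for $n\ge1$. By (c), there are continuous seminorms $N_n$ with $N_n(p_{S_n})>n$ and with $N_n(\phi_{S_n}(y))=0$ whenever $c_n\notin\supp(y)$. The sum $N'=\sum_nN_n\circ\phi_{S_n}$ is finite at each point. It is continuous by (b) and Lm.\ \ref{criterion}. So $\lim_\beta N'(u_\beta)$ exists and is finite. But it exceeds every $n$, a contradiction.

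Put $p=p_{F_0}$. For $S\supset F_0$, we have $p_S=\phi_{F_0}(p_S)=p$. Let $N$ be a continuous seminorm on $Q$ and let $\eps>0$. The function $N''=\sup_SN\circ\phi_S$ is a seminorm, and it is continuous, again by (b) and Lm.\ \ref{criterion}. So for all large $\beta$, we have $N''(u_\beta^{-1}u_\gamma)\le\eps$ whenever $\gamma\ge\beta$. Given such a $\beta$, take $S=F_0\cup\supp(u_\beta)$. Then $N(u_\beta^{-1}\phi_S(u_\gamma))\le\eps$, and passing to the limit in $\gamma$ gives $N(u_\beta^{-1}p)\le\eps$.
\end{proof}

\begin{proof}[End of the proof of Thm.\ \ref{main}]
Let $(u_\beta)$ be a left Cauchy net whose projections converge.

\emph{Finitely many locally $\omega$-narrow factors.} Choose open $\omega$-narrow subgroups $L_i<G_i$, and put $L=\prod_iL_i$ and $Q=\pi^{-1}(L)$. After a left translation, $\pi(u_\beta)\to1$, so we may assume that the net lies in $Q$. Let $E$ be the disjoint union over $i$ of the sets of cosets $L_it\ne L_i$, and fix a representative $t$ of each such coset. Let $\supp(y)$ consist of the cosets in $E$ that contain a coordinate of a term of the reduced path of $y$.

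For a finite $S\subset E$, define a map of sets $\phi_S:G_i\to G_i$ as follows. It is the identity on $L_i$ and on the cosets in $S$. On any other coset $L_it$, it is $g\mapsto gt^{-1}$. These maps commute with left translation by $L_i$, and they satisfy $\phi_S\phi_{S'}=\phi_{S\cap S'}$. For $w\in P$, let $\phi_S(w)$ be the word of the path $\phi_S[1,w]$. On $Q$, this is a homomorphism with $\pi\circ\phi_S=\pi$. Property (a) follows from Obs.\ \ref{paths}, (b) from \eqref{lasso}, and (c) from Cor.\ \ref{detect}.

Let $G_i'<G_i$ be generated by $L_i$ and the representatives of those cosets in $S$ that lie in $G_i$. It is open, hence closed and \Raikov\ complete, and it is $\omega$-narrow by Lm.\ \ref{narrow}. The map $\phi_S$ takes values in $P'=*_iG_i'$, to which we give its own free product topology. Let $w\in P$, and let $g\in G_i$ be so close to $1$ that $b=\pi(wgw^{-1})\in L$. Applying $\phi_S$ to \eqref{lasso}, we get
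\[
\phi_S(wgw^{-1})=w'g'w'^{-1},\qquad\text{where } w'=\phi_S(w)\text{ and } g'=\pi(w')^{-1}b\,\pi(w')\in G_i' .
\]
Here $g'\to1$ as $g\to1$. By Lm.\ \ref{criterion}, $\phi_S:Q\to P'$ is continuous. By \S\ref{finite}, the net $\phi_S(u_\beta)$ converges in $P'$. As $P'\to P$ is continuous and $Q$ is closed, Lm.\ \ref{exhaustion} applies.

\emph{Arbitrarily many factors.} Take $Q=P$ and $E=I$. Let $\supp(y)$ be the set of indices of the factors that occur in the reduced word of $y$. Let $\phi_S$ be the composition $P\to *_{i\in S}G_i\to P$. Properties (a) and (b) are clear. For (c), apply Cor.\ \ref{detect} to the free product of the factors in $\supp(y)$, and compose the resulting seminorm with the projection from $P$. The nets $\phi_S(u_\beta)$ converge by the case of finitely many factors, and we conclude by Lm.\ \ref{exhaustion}.
\end{proof}

\section{Free products of subgroups}

\subsection{Construction and statement of the result}
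Let $\kappa=\beth_\omega$, and let $H$ be the additive group of the real Banach space $\ell^\infty(\kappa)$. Inside free products, we write it multiplicatively. Let $\Omega$ be the set of non-zero linear functionals on $H$ of norm at most $1$. Let $A$ be the group of all subsets of $\Omega$ under symmetric difference, topologized by the seminorms
\[
\nu_h(x)=\sup_{\ell\in x}|\ell(h)|,\qquad h\in H,
\]
with $\nu_h(\emptyset)=0$.

The group $A$ is Hausdorff and complete. Indeed, along a Cauchy net $(x_\beta)$, the truth value of ``$\ell\in x_\beta$'' is eventually constant for each $\ell\in\Omega$. This defines a set $x$. If $\nu_h(x_\beta\triangle x_\gamma)\le\eps$ for all large $\gamma$, then $\nu_h(x_\beta\triangle x)\le\eps$. Hence $x_\beta\to x$.

Let $B_h$ be the Hausdorff completion of $A$ for the single seminorm $\nu_h$, and let $B=\prod_{h\in H}B_h$. This is a complete abelian group, and the diagonal map identifies $A$ with a closed subgroup of $B$.

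\begin{theorem}\label{counterexample}
The injective homomorphism $H*A\to H*B$ is not a topological embedding.
\end{theorem}

\subsection{Preparation for the proof of Theorem \ref{counterexample}}
We use the following consequence of the Erd\H{o}s--Rado theorem \cite{ER}, which states that $\beth_m^+\to(\aleph_1)^{m+1}_{\aleph_0}$.

\begin{fact}\label{ramsey}
For every $m\ge1$ and every colouring of the $m$-element subsets of $\kappa$ with countably many colours, there is an infinite subset of $\kappa$ all of whose $m$-element subsets have the same colour.
\end{fact}

\begin{lemma}\label{interlace}
Let $n\ge1$, and suppose that a finite set $S(h)\subset H$ is given for each $h\in H$. Then there exist $h,h'\in H$ with $\|h-h'\|\le1/n$ such that the distance from $h$ to the linear span of $S(h)\cap S(h')$ is greater than $1/4$.
\end{lemma}
\begin{proof}
For $s=\{s_1<\dots<s_n\}\subset\kappa$, define $h_s\in H$ by
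\[
h_s(\gamma)=\tfrac1n\,\#\{j:s_j\le\gamma\}.
\]
Write $s\prec t$ if $s_1<t_1<s_2<t_2<\dots<s_n<t_n$. In this case $\|h_s-h_t\|\le1/n$. If instead $s_n<t_1$, then $\|h_s-h_t\|=1$.

Enumerate each set $S(h_s)$ as $k_1(s),k_2(s),\dots$. A $2n$-element subset of $\kappa$ is uniquely of the form $s\cup t$ with $s\prec t$. Colour it by the finite set $\{(a,b)\in\bbN^2:k_a(s)=k_b(t)\}$. By Fact \ref{ramsey}, there is a subset of $\kappa$ of order type $\omega$ on which the colour is a constant $D$. We identify this subset with $\bbN$.

Call an $n$-element set $s\subset\bbN$ \emph{sparse} if $s_{j+1}\ge s_j+2$ for all $j<n$. Then $s\prec s+1$. Suppose that $s$ and $s'$ are sparse and that $s'$ is obtained from $s$ by increasing one element by $1$. Then $t=s'+1$ satisfies both $s\prec t$ and $s'\prec t$. Hence $k_a(s)=k_b(t)=k_a(s')$ for all $(a,b)\in D$. Every sparse set is reached from $\{0,2,\dots,2n-2\}$ by such moves, raising the largest element first. Therefore
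\[
S(h_s)\cap S(h_{s+1})=\{k_a(s):(a,b)\in D\}
\]
is the same finite set for all sparse $s$. Let $F$ be its linear span.

Choose infinitely many sparse sets, each lying entirely below the next. The corresponding vectors $h_s$ have norm $1$ and mutual distances $1$. If they were all within $1/4$ of $F$, then the finite-dimensional space $F$ would contain an infinite bounded set with mutual distances $\ge1/2$. This is impossible. So one of the pairs $(h_s,h_{s+1})$ has the required properties.
\end{proof}

\subsection{Proof that $H*A\to H*B$ is not a topological embedding}

\begin{proof}[Proof of Thm.\ \ref{counterexample}]
We let $H*A$ act on $\ell^\infty(\Omega)$ by isometries. An element $h\in H$ acts as the translation by the function $\hat h:\ell\mapsto\ell(h)$. An element $x\in A$ changes the signs of the coordinates in $x$. Consider the seminorm $N(y)=\|y\cdot0\|$.

Let $w\in H*A$ and $\xi=w\cdot0$. Then $N(w^{-1}gw)=\|g\cdot\xi-\xi\|$ for all $g$. For $g\in H$, this equals $\|g\|$. If $h_1,\dots,h_m$ are the letters of $w$ that lie in $H$, then $|\xi|\le\sum_j|\hat h_j|$ pointwise. So for $g\in A$, we have $N(w^{-1}gw)\le2\sum_j\nu_{h_j}(g)$. By Lm.\ \ref{criterion}, $N$ is continuous on $H*A$. Note that
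\begin{equation}\label{sign}
N(h^{-1}xh)=2\nu_h(x)\qquad\text{for }h\in H,\ x\in A .
\end{equation}

Suppose that $H*A\to H*B$ is an embedding. Then there is a continuous seminorm $N'$ on $H*B$ such that
\begin{equation}\label{dominate}
y\in H*A\ \text{ and }\ N'(y)<1\quad\Longrightarrow\quad N(y)<1/2 .
\end{equation}
Choose $n$ such that $N'(k)<1/8$ for all $k\in H$ with $\|k\|\le1/n$. The group $B$ carries the product topology. So for each $h\in H$ there is a finite set $S(h)\subset H$ such that $N'(h^{-1}bh)<1/4$ for all $b\in B$ whose coordinates in $S(h)$ are trivial. Let $h,h'$ be given by Lm.\ \ref{interlace}. By the Hahn--Banach theorem, some $\ell\in\Omega$ vanishes on $S(h)\cap S(h')$ and satisfies $|\ell(h)|>1/4$.

Let $x=\{\ell\}\in A$. As an element of $B$, it has trivial coordinates in $S(h)\cap S(h')$. Write $x=bb'$ in $B$, where $b'$ agrees with $x$ on $S(h)$ and is trivial elsewhere. Then $b$ is trivial on $S(h)$, and $b'$ is trivial on $S(h')$. Hence
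\[
N'(h^{-1}xh)\le N'(h^{-1}bh)+N'(h'^{-1}b'h')+2N'(h^{-1}h')<3/4 .
\]
By \eqref{dominate} and \eqref{sign}, we get $2|\ell(h)|<1/2$. This contradicts the choice of $\ell$.
\end{proof}

\begin{rmk}\label{limits}
The hypothesis of Thm.\ \ref{main} enters the proof only through Lm.\ \ref{control}. The example above shows that this lemma fails for general complete factors. Indeed, given countably many neighbourhoods $U_n$ of the identity in $A$, there is a closed separable subspace $H_0\subset H$ such that $\{\ell\}\in\bigcap_nU_n$ for all $\ell\in\Omega$ vanishing on $H_0$. For $h\notin H_0$, formula \eqref{sign} shows that $\sup_{x\in U_n}N(h^{-1}xh)$ does not tend to $0$. We do not know whether the free product of two arbitrary \Raikov\ complete groups is \Raikov\ complete. Nor do we know whether (B) holds when all the groups are metrizable.
\end{rmk}

\end{document}
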